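\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable integrability of Lie algebroids]{The stable integrability of Lie algebroids and a van Est theorem in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product of any Lie algebroid with the tangent bundle of $\R^\N$ is the Lie algebroid of a Hausdorff Fr\'echet Lie groupoid with contractible source fibres. The van Est map of this groupoid is an isomorphism onto the cohomology of the original algebroid, in all degrees and for all representations.
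\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

A closed $2$-form $\omega$ on a simply connected manifold $M$ determines a central extension of Lie algebroids
\begin{equation}\label{preq}
0\longrightarrow M\times\R\longrightarrow A_\omega\longrightarrow TM\longrightarrow 0 .
\end{equation}
The quotient is integrable, so one may hope to integrate $A_\omega$ by integrating the class of $\omega$. The tool for doing so is the following theorem of van Est and Crainic.

\begin{theorem}[\cite{vanEst53,Crainic}]\label{classical}
Suppose that a finite-dimensional Lie groupoid $\G$ with Lie algebroid $A$ has $k$-connected source fibres. For any representation $E$, differentiation of cochains
\[
\Phi:H^n_{Gpd}(\G,E)\longrightarrow H^n_{CE}(A,E)
\]
is bijective for $n\leq k$ and injective for $n=k+1$.
\end{theorem}

An abelian extension of $A$ is therefore integrable as soon as $A$ has an integration with $2$-connected source fibres. Linear Lie algebras have one, and every Lie algebra is a central extension of a linear one; this is van Est's proof of Lie's third theorem \cite{vanEst55}. Angulo \cite{Angulo21} calls this argument the \emph{van Est strategy}, carries it out for strict Lie $2$-algebras, and proposes it as a way into the Lie theory of other categorified and infinite-dimensional objects.

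For Lie algebroids, the strategy breaks down for want of $2$-connected integrations (cf.\ \cite[\S4.4.1]{Angulo18}). The source fibres of a source-connected integration of $TM$ cover $M$, so $\pi_2(M)$ cannot be removed. The conclusion fails too: $A_\omega$ is not integrable unless the periods of $\omega$ form a discrete group \cite{AM}. The monodromy groups of Crainic and Fernandes \cite{CF} give the exact obstruction for a general algebroid, and periods of the same kind obstruct the integration of Banach Lie algebras \cite{vEK}.

Our aim is to show that both the missing hypothesis and Lie's third theorem are recovered, for all Lie algebroids, after a single stabilization. Let $\R^\N$ be the Fr\'echet space of all real sequences. The product
\[
A\times T\R^\N\longrightarrow M\times\R^\N
\]
is the pull-back of $A$ along a projection with contractible fibres. It has the same leaf space, isotropy Lie algebras and cohomology as $A$. With a Banach space in place of $\R^\N$, this operation has no effect on integrability (Proposition~\ref{Banach}).

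\begin{theorem}\label{main}
Let $A\to M$ be any finite-dimensional Lie algebroid. There is a Hausdorff Lie groupoid $\G\rightrightarrows M\times\R^\N$, modelled on $\R^\N$, such that:
\begin{itemize}
\item[i)] the Lie algebroid of $\G$ is $A\times T\R^\N$;
\item[ii)] $\G$ contracts smoothly onto its units along the source fibres.
\end{itemize}
\end{theorem}

Item ii) has content even when $A$ is integrable, as the case of $\mathfrak{su}(2)$ shows. It removes every restriction on the degree from Theorem~\ref{classical}.

\begin{theorem}\label{vE}
Let $\G$ be as in Theorem~\ref{main}. The pull-back of any representation $E$ of $A$ integrates to a representation of $\G$, and differentiation followed by restriction to $M\times\{0\}$ gives isomorphisms
\[
\Phi:H^n_{Gpd}(\G,E)\longrightarrow H^n_{CE}(A,E)\qquad\textnormal{for all } n\geq0 .
\]
\end{theorem}

Thus, the cohomology of a Lie algebroid is always the smooth cohomology of a Lie groupoid. Every class is the derivative of a globally defined smooth cocycle, whatever its periods are.

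The construction has three ingredients:
\begin{itemize}
\item[1)] A local Lie groupoid $\Loc$ integrating $A$, which always exists \cite{CF,CMS}.
\item[2)] A global groupoid made out of the tails of infinite strings of arrows of $\Loc$.
\item[3)] A smooth structure on the space of null sequences for which \emph{every} sequence is a tangent vector.
\end{itemize}
To see how they fit together, suppose that $A$ is trivial as a vector bundle. The infinite composable strings $g=(g_1,g_2,\dots)$ in a tubular neighbourhood of the units of $\Loc$ form a copy of $M\times\R^\N$. An arrow from $g$ to $g'$ is a sequence $(h_n)$ in $\Loc$, defined for large $n$, that approaches the units rapidly and satisfies
\begin{equation}\label{ladderEq}
g'_n=h_n\,g_n\,h_{n-1}^{-1}.
\end{equation}
Any finite number of such sequences can be multiplied once $n$ is large. The failure of global associativity in $\Loc$, which is where the monodromy resides \cite{FM}, is therefore never met. With the obvious Banach structure on the sequences $(h_n)$, tangent vectors would decay too, and the isotropy Lie algebras of $A$ would be lost. With the structure in 3), the derivatives of the $h_n$ are arbitrary. That of $h_0$ then accounts for $A$, and the others account for $T\R^\N$.

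Earlier ways around the failure of Lie's third theorem change either the kind of global object or the algebroid. Tseng and Zhu \cite{TZ} let the arrows form a stack. Higher Lie theory replaces groupoids by Kan simplicial manifolds \cite{SS,RW}, for which Cabrera and del Hoyo \cite{CdH} prove a van Est theorem under connectivity hypotheses. Androulidakis and Antonini \cite{AA} obtain integrable lifts of transitive algebroids by enlarging the isotropy. In Theorem~\ref{main}, the global object is an ordinary groupoid in manifolds and the isotropy Lie algebras are untouched.

There is a price. Invariant vector fields on $\G$ need not have integral curves (Remark~\ref{price}), a phenomenon that Han and Saluta \cite{HS} have exhibited for Lie groups modelled on complete spaces. Moreover, $\G$ depends on choices and we claim no functoriality.

Ingredient 2) is modelled on the tail equivalence relations used in operator algebras \cite{Renault}. Ingredient 3) is a smooth refinement of the theorem of Anderson and Kadec \cite{Anderson,Kadec} that $c_0$ is homeomorphic to $\R^\N$. Our proof of it borrows Kuiper's smooth norm on $c_0$ (see \cite{BF}) and Bessaga's method for deleting a point \cite{Bessaga}.

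In Section~\ref{sec-Pre}, we put local groupoids in a normal form and construct the smooth structure on null sequences. In Section~\ref{sec-Tail}, we build $\G$ and prove Theorem~\ref{main}. In Section~\ref{sec-vE}, we prove Theorem~\ref{vE} and give applications to Poisson manifolds and Lie $2$-algebras.

\section{Preliminaries}\label{sec-Pre}

In this section, we fix our conventions and prepare ingredients 1) and 3).

\subsection{Fr\'echet Lie groupoids and their algebroids}\label{subsec-Conv}

Manifolds are Hausdorff, finite-dimensional manifolds are second countable, and representations have finite rank. Smoothness is meant in the sense of Bastiani \cite{GN}. Between Fr\'echet manifolds it can be tested on smooth curves \cite{KM}, and a map to a countable product of Fr\'echet spaces is smooth if and only if its components are. A \emph{submersion} is a map that is a projection in suitable charts. Fibre products along submersions exist \cite{Glockner}.

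A \emph{Lie groupoid} $\G\rightrightarrows P$ is a groupoid in Fr\'echet manifolds whose source $s$ and target $t$ are submersions \cite{SW}. The product $\gamma'\gamma$ is defined when $s(\gamma')=t(\gamma)$. Its Lie algebroid is $\Lie(\G)=\ker Ts\vert_P$, with anchor $Tt$; local sections $X$ are bracketed through their right-invariant extensions $X^R$. We say that $\G$ \emph{contracts smoothly onto its units along the source fibres} if there is a smooth map $c:[0,1]\times\G\to\G$ with
\begin{equation}\label{contr}
s\circ c_\lambda=s,\qquad c_1(\gamma)=\gamma,\qquad c_0(\gamma)=1_{s(\gamma)} .
\end{equation}

The pull-back of a Lie algebroid $A\to M$ with anchor $\rho$ along a submersion $\pi:P\to M$ is $\pi^!A=A\times_{TM}TP$. In a trivialization $A=M\times V$, write $[\cdot,\cdot]_x$ for the value at $x$ of the bracket of constant sections. Sections of $\pi^!A$ are then pairs $(f,Y)$ of a $V$-valued function and a vector field with $T\pi(Y)=\rho(f)$, and
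\begin{equation}\label{pullBracket}
[(f,Y),(f',Y')]=\big([f,f']_{\pi(\cdot)}+Yf'-Y'f,\ [Y,Y']\big).
\end{equation}
For the projection $M\times\R^\N\to M$, this is $A\times T\R^\N$.

\subsection{A normal form for local groupoids}\label{subsec-Normal}

In a \emph{local Lie groupoid} $\Loc\rightrightarrows M$, the product and the inverse are defined, and satisfy the groupoid axioms, only near the units. Every finite-dimensional Lie algebroid is the Lie algebroid of one \cite{CF,CMS}. After rescaling, the product is uniformly close to addition.

\begin{lemma}\label{normal}
Let $\Loc$ be a local Lie groupoid whose Lie algebroid is a trivial bundle $M\times V$, where $V$ is a Euclidean space with open unit ball $B$. After shrinking $\Loc$, there is a smooth map $v:\Loc\to V$ such that, with $\abs{g}:=\abs{v(g)}$ and $U:=\{g:\abs{g}<1\}$:
\begin{itemize}
\item[i)] $(s,v)$ is an open embedding in $M\times V$ that sends the units to $M\times\{0\}$, and its image contains all $(x,v)$ with $\abs{v}\leq100$. On arrows of norm at most $100$, products and inverses are defined and the groupoid axioms hold.
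\item[ii)] $(t,v):U\to M\times B$ is a diffeomorphism.
\item[iii)] For composable arrows of norm at most $100$,
\begin{equation}\label{almostAdd}
\abs{v(hg)-v(h)-v(g)}\leq\tfrac12\min(\abs{h},\abs{g}),\qquad \abs{g^{-1}}\leq2\abs{g}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Using a tubular neighbourhood along the source fibres, regard $\Loc$ as an open neighbourhood of $M\times\{0\}$ in $M\times V$ with $s(x,a)=x$. Write
\[
t(x,a)=\tau(x,a),\qquad (\tau(x,a),b)\cdot(x,a)=(x,p(x;b,a)).
\]
Then $p(x;0,a)=a$ and $p(x;b,0)=b$, and the inverse of $(x,a)$ is $(\tau(x,a),-a+O(\abs{a}^2))$.

For a positive smooth function $\ell$ on $M$, put $v(x,a):=a/\ell(x)$. The arrow with source $x$ and coordinate $v$ has target $\varphi_v(x)=\tau(x,\ell(x)v)$. Its product on the left with the arrow of coordinate $w$ has coordinate
\[
\mu(w,v)=\ell(x)^{-1}\,p\big(x;\ell(\varphi_v(x))w,\ell(x)v\big).
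\]
We compute
\begin{gather*}
\frac{\ell(\varphi_v(x))}{\ell(x)}=1+\int_0^1d\ell\big(\partial_a\tau(x,\lambda\ell(x)v)\,v\big)\,d\lambda,\\
\partial_w\mu=\frac{\ell(\varphi_v(x))}{\ell(x)}\,\partial_bp,\qquad
\partial_v\mu=\partial_ap+(\partial_bp\,w)\otimes(d\ell\circ\partial_a\tau).
\end{gather*}

Fix a complete Riemannian metric on $M$ and a compact set $K\subset M$. If $\ell+\abs{d\ell}$ is small enough on the compact set of points within distance $3$ of $K$, the following hold for $x\in K$ and all coordinates of norm at most $100$. Each arrow in a composable triple starting at $x$ moves points by less than $1$. The required products and inverses are defined and satisfy the axioms. Both $\partial_w\mu$ and $\partial_v\mu$ are within $\frac12$ of the identity, and $\abs{g^{-1}}\leq2\abs{g}$. Lastly, the $1$-jet of $\varphi_v$ at $x$ is as close as we please to that of the identity.

Covering $M$ by a locally finite family of such $K$, we find a positive continuous function $\delta$ such that $\ell+\abs{d\ell}<\delta$ implies all of this at every point. Diffeomorphisms are open in the strong $C^1$ topology \cite[Ch.~2, \S1]{Hirsch}, so we may also arrange that every $\varphi_v$ with $\abs{v}\leq1$ is a diffeomorphism. A suitable $\ell$ is obtained by adding the members of a partition of unity with small positive coefficients. This gives i) and ii). Integrating the bounds on $\partial_w\mu$ and $\partial_v\mu$ from $\mu(0,v)=v$ and $\mu(w,0)=w$ gives iii).
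\end{proof}

All words used below have at most eight letters in $U\cup U^{-1}$. By (\ref{almostAdd}) they stay in the range of i), and we manipulate them freely. If $g'h=h'g$, applying (\ref{almostAdd}) to both sides yields
\begin{equation}\label{square}
\abs{v(g')-v(g)}\leq2(\abs{h}+\abs{h'}),\qquad\textnormal{and}\qquad \abs{h}\leq3\abs{h'}\ \textnormal{ if }\ g'=g .
\end{equation}

\subsection{An excursus on null sequences}\label{subsec-Null}

For a Hilbert space $V$, let $c_0(V)$ be the Banach space of null sequences in $V$ with the supremum norm $\norm{\cdot}$, and let $c_0=c_0(\R)$.

Call a sequence of maps $f_n$ from a space $Z$ to normed spaces \emph{locally null} if, for every $z\in Z$ and $\eta>0$, there are a neighbourhood of $z$ and an $m$ such that $\abs{f_n}<\eta$ on that neighbourhood for all $n\geq m$. Continuous maps $f_n$ define a continuous map to the space of null sequences if and only if they are locally null.

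\begin{theorem}\label{null}
Let $V\neq0$ be a Hilbert space. The topological space $c_0(V)$ underlies a Fr\'echet manifold $\cc(V)$, diffeomorphic to $V^\N$, such that:
\begin{itemize}
\item[i)] a map from a Fr\'echet manifold to $\cc(V)$ is smooth if and only if its coordinates are smooth and locally null;
\item[ii)] the differentials of the coordinates give an isomorphism of Fr\'echet spaces $T_0\cc(V)\to V^\N$.
\end{itemize}
\end{theorem}

By a \emph{sequence space} we mean a finite product $Y$ of spaces of the forms $V$, $V^\N$ and $c_0(V)$, for various Hilbert spaces $V$. Its points have countably many coordinates, each in a Hilbert space, and we write $\widehat Y$ for the product of all these Hilbert spaces.

\begin{definition}
A map between open subsets of sequence spaces $Y$ and $Y'$ is \emph{finitary} if it is continuous and each of its coordinates agrees, near each point, with a smooth function of finitely many coordinates. We write $\cong$ for a finitary bijection with finitary inverse.
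\end{definition}

Finitary maps compose. Finitely many coordinates of a point can be moved freely, so the germs of the smooth functions in the definition are unique. Their differentials assemble into a continuous linear map $Df(y):\widehat Y\to\widehat{Y'}$ that obeys the chain rule.

\begin{lemma}\label{double}
$\R^\N\times c_0(V)\cong\R^\N\times V^\N$.
\end{lemma}

\begin{proof}
We trivialize one space in two ways. For $u\in\R^\N$, $x\in V^\N$ and $k\leq n$, put
\[
r_{k,n}:=\frac{2^k\abs{x_n}}{1+e^{u_k}/n},\qquad
W:=\{(u,x):r_{k,n}<1\textnormal{ for all }k\leq n\}.
\]
Give $W$ the topology induced from $\R^\N\times V^\N$. Fix $k$. Near any point of $W$ there is a bound $e^{u_k}\leq C$, and there $\abs{x_n}<2^{1-k}$ for all $n\geq\max(C,k)$. Hence $x$ is a continuous map $W\to c_0(V)$.

Choose a smooth non-decreasing $\beta:[0,1)\to[0,\infty)$ that vanishes on $[0,\frac12]$ and tends to $\infty$ at $1$. On $W$, define
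\[
y_k:=u_k-\sum_{n\geq k}\beta(r_{k,n}),\qquad
z_n:=\Big(1+\sum_{k\leq n}\beta(r_{k,n})\Big)x_n .
\]

Consider first $(u,x)\mapsto(y,x)\in\R^\N\times c_0(V)$. The terms of $y_k$ with $\abs{x_n}\leq2^{-k-1}$ vanish, so locally on $c_0(V)$ only finitely many terms occur, whatever $u$ is. Fix $x\in c_0(V)$. The conditions that define $W$ constrain each $u_k$ separately to an interval $(a_k,\infty)$, with $-\infty\leq a_k<\infty$. On this interval, $\partial y_k/\partial u_k\geq1$. Moreover, $y_k\to-\infty$ at the left end, because there either $u_k\to-\infty$ or some $r_{k,n}\to1$. The map is thus bijective. By the implicit function theorem, $u_k$ is locally a smooth function of $y_k$ and finitely many $x_n$. In particular, the map is a homeomorphism.

Consider next $(u,x)\mapsto(u,z)\in\R^\N\times V^\N$. For fixed $u$, the conditions constrain each $x_n$ separately to an open ball. The map $x_n\mapsto z_n$ is radial, is the identity near $0$, has radial derivative at least $1$, and blows up at the boundary of the ball. It is therefore a diffeomorphism onto $V$, and $x_n$ is a smooth function of $(u_1,\dots,u_n,z_n)$. So this map is a homeomorphism too.

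The resulting homeomorphism $(y,x)\mapsto(u,z)$ and its inverse are finitary by the descriptions just given.
\end{proof}

\begin{lemma}\label{absorb}
$c_0\cong\R^\N\times c_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Kuiper's norm.} Let $b:\R\to[0,\infty)$ be smooth, even and convex, with zero set $[-\frac12,\frac12]$ and $b(1)=1$. The Minkowski functional $\nu$ of $\{x:\sum_nb(x_n)\leq1\}$ is a norm on $c_0$ with $\norm{x}\leq\nu(x)\leq2\norm{x}$. For $x\neq0$, $\nu(x)$ is the unique solution $\lambda>0$ of $\sum_nb(x_n/\lambda)=1$. This sum is locally finite, and its $\lambda$-derivative at the solution is negative. Hence $\nu$ is finitary on $c_0\setminus\{0\}$.

\emph{Step 2: deleting a point.} For a bounded sequence $x$, let $\nu'(x):=\nu\big((x_n/8n)_n\big)$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$, $\chi=0$ on $[1,\infty)$ and $\abs{\chi'}\leq2$. Put $\zeta(\lambda):=(\chi(n\lambda))_n$. Then $\zeta(0)\notin c_0$, the map $\zeta:(0,\infty)\to c_0$ is finitary, and
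\[
\nu'(\zeta(\lambda)-\zeta(\lambda'))\leq\tfrac12\abs{\lambda-\lambda'} .
\]
Define a finitary map $\psi:c_0\setminus\{0\}\to c_0$ by $\psi(x):=x+\zeta(\nu'(x))$.

For $y\in c_0$, the contraction $\lambda\mapsto\nu'(y-\zeta(\lambda))$ of $[0,\infty)$ has a unique fixed point $\lambda(y)$, which is positive because $y\neq\zeta(0)$. Thus, $\psi$ is bijective with inverse $y\mapsto y-\zeta(\lambda(y))$. Near $(\lambda(y),y)$, the function $\lambda-\nu'(y-\zeta(\lambda))$ is a smooth function of $\lambda$ and finitely many $y_n$, with $\lambda$-derivative at least $\frac12$. By the implicit function theorem, $\psi^{-1}$ is finitary. Note that $\norm{\psi(x)-x}\leq1$.

\emph{Step 3: splitting off a line.} For $(a,y)\in\R\times c_0$, put $x:=\psi^{-1}(y)$ and
\[
\alpha(a,y):=(u,y'),\qquad u:=a/\nu(x),\qquad y':=\psi\big(\sqrt{1+u^2}\,x\big).
\]
This is a finitary automorphism of $\R\times c_0$, since one recovers $x=\psi^{-1}(y')/\sqrt{1+u^2}$ and $a=u\,\nu(x)$. Moreover, $\nu(\psi^{-1}(y'))^2=a^2+\nu(x)^2$. Writing $\norm{(a,y)}=\max(\abs{a},\norm{y})$, we get
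\[
\norm{y'}\leq3\big(1+\norm{(a,y)}\big),\qquad \norm{(a,y)}\leq3\big(1+\norm{y'}\big).
\]
The variable $u$ does not appear in these bounds.

\emph{Step 4.} The automorphism $\alpha_j(a,y):=\alpha(ja,jy)/j$ satisfies the same bounds with $1/j$ in place of $1$. Renumber the coordinates to write $c_0$ as the space of null sequences $(a_j,y_j)_j$ in $\R\times c_0$, and apply $\alpha_j$ to the $j$th term. By the bounds, $(a_j,y_j)\to0$ if and only if $y'_j\to0$, with no condition on the $u_j$. The same holds for local nullity in families. We obtain a homeomorphism onto the product of $\R^\N$ with the space of null sequences in $c_0$, and the latter space is again $c_0$. It acts term by term, so it is finitary in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{null}]
Splitting a line off $V$ splits a factor $c_0$ off $c_0(V)$ and a factor $\R^\N$ off $V^\N$. Lemmas~\ref{absorb} and \ref{double} then give
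\[
\Theta:\ c_0(V)\cong\R^\N\times c_0(V)\cong\R^\N\times V^\N\cong V^\N .
\]
Let $\cc(V)$ be $c_0(V)$ with the global chart $\Theta$. Composition with a finitary map preserves the class of continuous maps with smooth coordinates. Applied to $\Theta$ and $\Theta^{-1}$, this proves i). In the chart, the map in ii) is $D\Theta^{-1}(\Theta(0))$, whose inverse is $D\Theta(0)$.
\end{proof}

\section{The Tail Groupoid}\label{sec-Tail}

In this section, we prove Theorem~\ref{main}. We first treat algebroids that are trivial as vector bundles, and then reduce the general case to that one.

\subsection{Trivial vector bundles}\label{subsec-Triv}

Let $A=M\times V$ with $V\neq0$, and let $\Loc$, $v$ and $U$ be as in Lemma~\ref{normal}. We use the trivialization of $A$ given by the differential of $v$.

\medskip
{\bf The objects} - Let $P$ be the set of sequences $g=(g_1,g_2,\dots)$ in $U$ with $s(g_{n+1})=t(g_n)$. For $n\geq0$, write $x_n(g):=s(g_{n+1})$, and put $\pi:=x_0$. The map $g\mapsto(\pi(g),v(g_1),v(g_2),\dots)$ is a bijection onto $M\times B^\N$. Since $B$ is diffeomorphic to $V$, this makes $P$ a manifold diffeomorphic to $M\times\R^\N$ over $M$. A map to $P$ is smooth if and only if all its components $g_n$ are smooth. Define positive smooth functions on $P$ by
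\[
d_0:=1,\qquad d_n(g):=1-\abs{g_n}^2\quad(n\geq1),\qquad
\varepsilon_n:=\frac{d_n\,d_{n+1}}{100\cdot4^n}\quad(n\geq0).
\]

{\bf The arrows} - These are given by the following notion.

\begin{definition}
A \emph{ladder} from $g$ to $g'$ is a sequence $(h_n)_{n\geq m}$ in $U$, for some $m\geq0$, such that $h_n$ goes from $x_n(g)$ to $x_n(g')$, Eq.~(\ref{ladderEq}) holds for $n>m$, and
\[
\xi_n:=v(h_n)/\varepsilon_n(g)\longrightarrow0 .
\]
We let $\G\subset P\times P$ be the set of pairs $(g',g)$ for which a ladder exists, with source $g$ and target $g'$.
\end{definition}

\begin{lemma}\label{rungs}
Let $g,g'\in P$.
\begin{itemize}
\item[i)] Let $n\geq1$. For $j=n-1,n$, let $h_j$ be an arrow with source $x_j(g)$ and $\abs{h_j}<\varepsilon_j(g)$. Then $k:=h_ng_nh_{n-1}^{-1}$ lies in $U$, and $\frac12d_n(g)\leq1-\abs{k}^2\leq2d_n(g)$.
\item[ii)] Two ladders from $g$ to $g'$ agree wherever both are defined.
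\end{itemize}
\end{lemma}

\begin{proof}
Both $\varepsilon_{n-1}$ and $\varepsilon_n$ are at most $d_n/100$. By (\ref{square}), $\abs{v(k)-v(g_n)}\leq d_n(g)/25$, and i) follows.

For two ladders $h$ and $\tilde h$, the arrows $k_n:=h_n^{-1}\tilde h_n$ satisfy $g_nk_{n-1}=k_ng_n$. By (\ref{square}), $\abs{k_n}\leq3^j\abs{k_{n+j}}$ for all $j$. Since $\abs{k_{n+j}}=O(4^{-j})$, each $k_n$ is a unit.
\end{proof}

We may thus speak of $h_n(\gamma)$ and $\xi_n(\gamma)$ for $\gamma\in\G$. If $\abs{\xi_n}<1$ for all $n\geq m$, then by i), $\varepsilon_n(g')$ is within a factor $4$ of $\varepsilon_n(g)$ for all $n>m$. If $h'$ is a further ladder from $g'$ to $g''$, then (\ref{almostAdd}) gives, for those $n>m$ where it is defined,
\begin{equation}\label{opBounds}
\frac{\abs{h_n^{-1}}}{\varepsilon_n(g')}\leq8\abs{\xi_n},\qquad
\frac{\abs{h'_nh_n}}{\varepsilon_n(g)}\leq8\abs{\xi'_n}+2\abs{\xi_n}.
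\end{equation}
Hence, from some index on, $(h_n^{-1})$ is a ladder from $g'$ to $g$, and $(h'_nh_n)$ is a ladder from $g$ to $g''$. So $\G$ is an equivalence relation, and in particular a groupoid over $P$.

\medskip
{\bf The smooth structure} - Let $\G_{(m)}$ be the set of arrows that have a ladder starting at $m$ with $\abs{\xi_n}<1$ for all $n\geq m$. These sets increase with $m$ and exhaust $\G$. Let $D\subset\cc(V)$ be the open unit ball of $c_0(V)$, and define
\begin{equation}\label{chart}
\kappa_m:\G_{(m)}\longrightarrow P\times B^m\times D,\qquad
(g',g)\longmapsto\big(g;\ v(g'_1),\dots,v(g'_m);\ (\xi_n)_{n\geq m}\big).
\end{equation}
This map is a bijection. Indeed, $g$ and any $\xi\in D$ determine the arrows $h_n$ for $n\geq m$. These determine $g'_n\in U$ for $n>m$, by Eq.~(\ref{ladderEq}) and Lemma~\ref{rungs}. Finally, by Lemma~\ref{normal} ii), the arrows $g'_m,\dots,g'_1$ are determined in this order by their targets and their coordinates, and the coordinates can be prescribed freely in $B$.

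\begin{proposition}\label{isLie}
The maps $\kappa_m$ make $\G$ a Hausdorff Lie groupoid modelled on $\R^\N$.
\end{proposition}

\begin{proof}
Call a map $f=(g',g):Z\to\G$ from a Fr\'echet manifold \emph{admissible} if $g$ and $g'$ are smooth and the following holds locally on $Z$: for some $m$, the maps $h_n\circ f$ with $n\geq m$ are defined and smooth, and the $\xi_n\circ f$ are locally null. By the description of its inverse and Theorem~\ref{null} i), $\kappa_m^{-1}$ is admissible.

We claim that, if $f$ is admissible, then $f^{-1}(\G_{(m)})$ is open and $\kappa_m\circ f$ is smooth on it. Let $f(z)\in\G_{(m)}$. There are $m'\geq m$ and a neighbourhood of $z$ on which, for all $n\geq m'$, the $h_n$ are smooth and $\abs{\xi_n}<1$. Extend the ladder downwards by
\begin{equation}\label{down}
h_{n-1}:=(g'_n)^{-1}h_ng_n,\qquad n=m',\dots,m+1 .
\end{equation}
At $z$, these arrows satisfy $\abs{h_{n-1}}<\varepsilon_{n-1}$, by Lemma~\ref{rungs} ii). Shrinking the neighbourhood at each of the finitely many steps, they do so throughout. The claim now follows from Theorem~\ref{null} i).

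Applying the claim to $f=\kappa_{m'}^{-1}$ shows that the $\kappa_m$ are smoothly compatible. They define a manifold structure for which the smooth maps to $\G$ are exactly the admissible ones. It is Hausdorff, because $(t,s):\G\to P\times P$ is continuous and injective. It is modelled on $\R^\N$, because $P$ and $\cc(V)$ are.

The source is a projection in each chart, and the unit is $g\mapsto\kappa_0^{-1}(g;0)$. By (\ref{opBounds}), the pointwise inverse of an admissible map is admissible, and so is the pointwise product of two composable ones. Therefore the inversion is a diffeomorphism and $t$ is a submersion. Applying the statement on products to the two projections from the manifold of composable pairs shows that the multiplication is smooth.
\end{proof}

{\bf The Lie algebroid} - The set $\G_{(0)}$ is an open neighbourhood of the units. The map $h_0:\G_{(0)}\to\Loc$ is smooth and covers $\pi$. By Lemma~\ref{rungs} ii),
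\begin{equation}\label{locMorph}
h_0(\gamma'\gamma)=h_0(\gamma')h_0(\gamma)\qquad\textnormal{whenever }\gamma,\gamma',\gamma'\gamma\in\G_{(0)} .
\end{equation}

\begin{proposition}\label{algebroid}
The map $\Psi:=(Th_0,Tt):\Lie(\G)\to\pi^!A$ is an isomorphism of Lie algebroids.
\end{proposition}

\begin{proof}
The map takes values in $\pi^!A$ because $t\circ h_0=\pi\circ t$. In the chart $\kappa_0$, we have $\Lie(\G)=P\times T_0\cc(V)$. For $X\in\Lie(\G)_g$, put
\[
\eta_n:=d(v\circ h_n)(X)=\varepsilon_n(g)\,d\xi_n(X).
\]
By Theorem~\ref{null} ii), the map $X\mapsto(\eta_n)_{n\geq0}$ identifies $\Lie(\G)$ with the trivial bundle whose fibre is the space of \emph{all} sequences in $V$.

Differentiating Eq.~(\ref{ladderEq}) gives $d(v\circ g'_n)(X)=a(g_n)\eta_n+b(g_n)\eta_{n-1}$ for smooth maps $a,b:U\to\operatorname{End}(V)$. Here, $a(k)$ is the derivative of $h\mapsto v(hk)$ at the unit, so $\norm{a(k)-I}\leq\frac12$ by (\ref{almostAdd}). Identifying the fibres of $\pi^!A$ with $V\times V^\N$,
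\[
\Psi(\eta_0,\eta_1,\eta_2,\dots)=\big(\eta_0;\ a(g_1)\eta_1+b(g_1)\eta_0,\ a(g_2)\eta_2+b(g_2)\eta_1,\ \dots\big).
\]
This is lower triangular with invertible diagonal. It is therefore bijective, and each component of its inverse is a smooth function of finitely many coordinates. Thus, $\Psi$ is an isomorphism of vector bundles. It preserves anchors by definition.

Let $\theta$ be the right-invariant $V$-valued Maurer--Cartan form on the source fibres of $U$. It satisfies $d\theta(Y,Y')=-[\theta(Y),\theta(Y')]_{t(\cdot)}$. Let $X,X'$ be local sections of $\Lie(\G)$ with $\Psi(X)=(f,Y)$ and $\Psi(X')=(f',Y')$. By (\ref{locMorph}), $(h_0^*\theta)(X^R)=f\circ t$, and likewise for $X'$. Evaluating $d(h_0^*\theta)$ on $(X^R,X'^R)$ at the units gives
\[
Yf'-Y'f-Th_0[X,X']=-[f,f']_{\pi(\cdot)} .
\]
Moreover, $X^R$ and $X'^R$ are $t$-related to $Y$ and $Y'$, so $Tt[X,X']=[Y,Y']$. These two identities are Eq.~(\ref{pullBracket}).
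\end{proof}

{\bf The source fibres} - To contract an arrow, we rescale its ladder far out and move the remaining coordinates along segments in $B$.

\begin{proposition}\label{contractible}
$\G$ contracts smoothly onto its units along the source fibres.
\end{proposition}

\begin{proof}
The set $F_m:=\{\gamma\in\G_{(m)}:\abs{\xi_n}\leq\frac12\textnormal{ for all }n\geq m\}$ is closed in $\G$. Indeed, if $\gamma_i\in F_m$ converge to $\gamma\in\G_{(m')}$ with $m'\geq m$, then $h_n(\gamma_i)\to h_n(\gamma)$ for $n\geq m'$. By (\ref{down}), the $h_n(\gamma_i)$ converge for all $n\geq m$. The limits form a ladder for $\gamma$ and satisfy the same inequalities.

Choose a smooth $\chi:V\to[0,1]$ that equals $1$ near $0$ and vanishes outside the ball of radius $\frac12$. For $n\geq1$, define
\[
\chi_n:=\prod_{j\geq n-1}\chi(\xi_j)\quad\textnormal{on }\G_{(n-1)},\qquad \chi_n:=0\quad\textnormal{elsewhere}.
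\]
The product is locally finite and is supported in $F_{n-1}$, so $\chi_n$ is smooth on $\G$. Since the $\xi_j$ are locally null, each arrow has a neighbourhood, contained in some $\G_{(m)}$, on which $\chi_n=1$ for all $n>m$.

For $\lambda\in[0,1]$ and $h\in U$, write $\lambda h$ for the arrow with source $s(h)$ and coordinate $\lambda v(h)$. For $\gamma=(g',g)$, put
\[
w_n(\lambda,\gamma):=(1-\chi_n)\big((1-\lambda)v(g_n)+\lambda v(g'_n)\big)
+\chi_n\,v\big((\lambda h_n)\,g_n\,(\lambda h_{n-1})^{-1}\big).
\]
This function is smooth. It takes values in $B$, by Lemma~\ref{rungs} i) and convexity. On a neighbourhood as above, define
\[
c_\lambda(\gamma):=\kappa_m^{-1}\big(g;\ w_1,\dots,w_m;\ (\lambda\xi_n)_{n\geq m}\big).
\]
The target of this arrow has coordinates $w_n$ for \emph{all} $n$, and its ladder is $(\lambda h_n)$. So the definition does not depend on $m$. The map $c$ is smooth by Theorem~\ref{null} i). Since $w_n(1,\gamma)=v(g'_n)$ and $w_n(0,\gamma)=v(g_n)$, it satisfies (\ref{contr}).
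\end{proof}

\subsection{The general case}\label{subsec-General}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Loc$ be a local Lie groupoid integrating $A$. Choose a vector bundle $p:F\to M$ such that $A\oplus F$ is a trivial bundle $M\times V$ with $V\neq0$. The Lie algebroid $p^!A$ is an extension of the vector bundle $p^*A$ by $p^*F$, so it is trivial as a vector bundle. It is integrated by the local groupoid $F\times_M\Loc\times_MF$.

Propositions~\ref{isLie}, \ref{algebroid} and \ref{contractible} provide a Hausdorff Lie groupoid over $F\times V^\N$ that contracts smoothly onto its units along the source fibres. Its Lie algebroid is the pull-back of $A$ along $F\times V^\N\to M$. Regrouping the factors of a fibrewise product over $M$,
\[
F\times V^\N=F\oplus(A\oplus F)\oplus(A\oplus F)\oplus\cdots
=(F\oplus A)\oplus(F\oplus A)\oplus\cdots=M\times V^\N .
\]
This is a diffeomorphism over $M$, because in both directions each coordinate depends smoothly on finitely many others. As $V^\N$ is isomorphic to $\R^\N$, the proof is complete.
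\end{proof}

The stabilizing factor cannot be taken to be a Banach space.

\begin{proposition}\label{Banach}
Let $Z$ be a Banach space. If $A\times TZ$ is the Lie algebroid of a Lie groupoid $\mathcal{H}$, then $A$ is integrable.
\end{proposition}

\begin{proof}
By right translation, the source fibres of $\mathcal H$ are modelled on Banach spaces; hence, so is $\mathcal H$. Since the anchor is the identity on $TZ$, the map $(s,\mathrm{pr}_Z\circ t):\mathcal H\to M\times Z\times Z$ has surjective differential everywhere, with kernel of dimension equal to the rank of $A$. By the implicit function theorem, the preimage of $M\times\{0\}\times\{0\}$ is a finite-dimensional Lie groupoid over $M$. Its Lie algebroid is $A$.
\end{proof}

\begin{remark}\label{price}
The last step of this proof is the one that fails for $\R^\N$. In Subsection~\ref{subsec-Triv}, a ladder between two strings of units is constant, hence trivial. So the restriction of $\G$ to $M\times\{0\}$ consists of units only. Likewise, all isotropy groups of $\G$ are trivial. If a section $X$ has zero anchor and does not vanish at $g$, then $X^R$ has no integral curve through $1_g$. Still, $\G$ is not confined to a neighbourhood of the diagonal of $M$. Replacing an initial segment of the string of units at $x$ by an arbitrary string ending at $x$, one sees that the orbit of $(x,0)$ projects onto the whole leaf of $A$ through $x$.
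\end{remark}

\begin{remark}
Subsection~\ref{subsec-Triv} uses only Theorem~\ref{null} and the conclusions of Lemma~\ref{normal}. These also hold when $M$ is a point and $V=\gg$ is a Hilbert space with a continuous Lie bracket: take for $\Loc$ the Baker--Campbell--Hausdorff local group, and rescale the norm until the bracket is small. The same proof then integrates $\gg\times T(\gg^\N)$ to a Lie groupoid modelled on $\gg^\N$, whether or not the obstruction of van Est and Korthagen \cite{vEK} vanishes for $\gg$.
\end{remark}

\section{A van Est Theorem and its Consequences}\label{sec-vE}

In this section, we prove Theorem~\ref{vE}. We follow the double complex argument of \cite{Crainic,LM}, and spell it out in order to show that it uses no flows on $\G$. Throughout, $\G\rightrightarrows P=M\times\R^\N$ is as in Theorem~\ref{main} and $c$ is a contraction as in (\ref{contr}). We write $E$ both for a representation of $A$ and for its pull-back to $\Lie(\G)$.

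\subsection{Representations and the van Est map}

\begin{lemma}\label{reps}
$E$ is the derivative of a smooth representation of $\G$.
\end{lemma}

\begin{proof}
In a local frame of $E$, the representation is the anchor plus a matrix-valued $1$-cochain of $\Lie(\G)$. The right-invariant extension of this cochain defines a flat connection on $t^*E$ along each source fibre, and right translations preserve these connections.

For $\gamma\in\G$ and $e\in E_{s(\gamma)}$, let $\gamma\cdot e$ be the parallel transport of $e$ along a piecewise smooth path from $1_{s(\gamma)}$ to $\gamma$ in the source fibre. This requires only a finite-dimensional linear differential equation. The result does not depend on the path, since $c$ contracts every loop and the connection is flat. Using the path $c_\lambda(\gamma)$ shows that it depends smoothly on $(\gamma,e)$. Concatenating a path to $\gamma$ with the right translate of a path to $\gamma'$ gives $(\gamma'\gamma)\cdot e=\gamma'\cdot(\gamma\cdot e)$. By construction, the derivative of this action is the given representation.
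\end{proof}

We use homogeneous cochains. An element of $C^p_{Gpd}(\G,E)$ is a smooth function $f(\gamma_0,\dots,\gamma_p)\in E_g$ of $p+1$ arrows with a common source $g$, which is equivariant:
\[
f(\gamma_0k,\dots,\gamma_pk)=k^{-1}\cdot f(\gamma_0,\dots,\gamma_p).
\]
The differential $\delta$ is the alternating sum over the omission of one argument.

An element of $C^q_{CE}(\Lie(\G),E)$ is a smooth, fibrewise alternating, $q$-linear map from $\Lie(\G)$ to $E$. By right translation, it is the same as a smooth equivariant family of $E_g$-valued $q$-forms on the source fibres $s^{-1}(g)$. Under this identification, the Chevalley--Eilenberg differential is the de Rham differential $d$. The van Est map sends $f$ to the restriction to the diagonal of $d_1\cdots d_pf$, where $d_i$ is the de Rham differential in the variable $\gamma_i$.

\subsection{The proof of the van Est theorem}

\begin{proof}[Proof of Theorem~\ref{vE}]
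Let $C^{p,q}$ be the space of smooth equivariant families $\alpha(\gamma_0,\dots,\gamma_p)$ of $E_g$-valued $q$-forms on $s^{-1}(g)$, parametrized by $p+1$ arrows with source $g$. With $\delta$ and $d$, this is a first quadrant double complex. It has two augmentations,
\[
C^q_{CE}(\Lie(\G),E)\longrightarrow C^{0,q}\qquad\textnormal{and}\qquad C^p_{Gpd}(\G,E)\longrightarrow C^{p,0},
\]
given by the families that do not depend on $\gamma_0$ and by the families of constant functions.

The augmented rows are exact. Indeed, the operator
\[
(K\alpha)(\gamma_0,\dots,\gamma_{p-1})\big\vert_\gamma:=(-1)^p\alpha(\gamma_0,\dots,\gamma_{p-1},\gamma)\big\vert_\gamma
\]
satisfies $K\delta+\delta K=\mathrm{Id}$.

The augmented columns are exact too. The maps $\gamma\mapsto c_\lambda(\gamma\gamma_0^{-1})\gamma_0$ contract the source fibre onto $\gamma_0$. They commute with right translations and are smooth in all variables. The associated homotopy operator of the Poincar\'e lemma is an integral over $\lambda\in[0,1]$, so it preserves smoothness and equivariance.

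Both augmentations therefore induce isomorphisms onto the total cohomology. A cocycle $f\in C^p_{Gpd}(\G,E)$ is cohomologous in the total complex to $\pm(dK)^pf$, which is the image of the algebroid cocycle $\pm K(dK)^pf$. Each application of $dK$ sets one more variable equal to $\gamma$ and differentiates in it; the variables already differentiated contribute nothing, as $d_i^2=0$. Hence $K(dK)^pf$ is, up to a sign that depends only on $p$, the restriction of $d_1\cdots d_pf$ to the diagonal. So the van Est map is an isomorphism $H^\bullet_{Gpd}(\G,E)\to H^\bullet_{CE}(A\times T\R^\N,E)$.

It remains to restrict to $M\times\{0\}$. Write $\iota^*$ for this restriction and $\pi^*$ for the pull-back along the projection, so that $\iota^*\pi^*=\mathrm{Id}$. For $X=(a,z)\in A\times\R^\N$, put $X^\lambda:=(a,\lambda z)$, and define
\[
(J\alpha)_{(x,y)}(X_1,\dots,X_{q-1}):=\int_0^1\alpha_{(x,\lambda y)}\big((0,y),X_1^\lambda,\dots,X_{q-1}^\lambda\big)\,d\lambda .
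\]
Cartan's formula for the Euler vector field of $\R^\N$ gives $dJ+Jd=\mathrm{Id}-\pi^*\iota^*$. Thus, $\iota^*$ is an isomorphism in cohomology.
\end{proof}

\subsection{Poisson manifolds and Lie 2-algebras}

Multiplicative forms pass from the local groupoid to the global one by an explicit formula.

\begin{proposition}\label{forms}
Let $\Loc$ be a local integration of $A$ with a multiplicative form $\omega$, and let $\G$ be the groupoid built from $\Loc$ in Section~\ref{sec-Tail}. Then $\G$ carries a multiplicative form $\Omega$ that agrees near the units with the pull-back of $\omega$ along a local morphism integrating the projection $A\times T\R^\N\to A$. If $\omega$ is closed, so is $\Omega$.
\end{proposition}

\begin{proof}
Pulling $\omega$ back to $F\times_M\Loc\times_MF$, we may work in the setting of Subsection~\ref{subsec-Triv}. On $\G_{(m)}$, put
\[
\Omega:=h_m^*\omega+\sum_{n=1}^m\big(g_n^*\omega-(g'_n)^*\omega\big).
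\]
Since $g'_{m+1}h_m=h_{m+1}g_{m+1}$ and $\omega$ is multiplicative, the formulas for $m$ and $m+1$ agree on $\G_{(m)}$. Thus, $\Omega$ is globally defined, and it equals $h_0^*\omega$ on $\G_{(0)}$. Near any composable pair, $h_m(\gamma'\gamma)=h_m(\gamma')h_m(\gamma)$ for large $m$, and the terms of the intermediate string cancel. Hence $\Omega$ is multiplicative. The last assertion is clear from the formula.
\end{proof}

In particular, every Poisson manifold, integrable or not, has a groupoid that satisfies the nondegeneracy condition of a presymplectic groupoid \cite{BCWZ}.

\begin{corollary}
For any Poisson manifold $M$, the Lie algebroid $T^*M\times T\R^\N$ is integrated by a Hausdorff Lie groupoid with a closed multiplicative $2$-form $\Omega$. Near the units, $\Omega$ is pulled back from the local symplectic groupoid of $M$, and along them $\ker\Omega\cap\ker Ts\cap\ker Tt=0$.
\end{corollary}

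\begin{proof}
Apply Proposition~\ref{forms} to the local symplectic groupoid of \cite{CDW}. The local morphism has surjective differential at the units, so the kernel of this differential is $\ker\Omega$. It meets $\ker Ts=T^*M\times T\R^\N$ in $0\times T\R^\N$, where $Tt$ is injective.
\end{proof}

We finally return to the van Est strategy. By Theorem~\ref{vE}, the class of any abelian extension of $A$, such as (\ref{preq}), comes from a smooth $2$-cocycle on one and the same groupoid $\G$. The next degree concerns Lie $2$-algebras. Every finite-dimensional semistrict Lie $2$-algebra is classified by a Lie algebra $\gg$, a representation $W$ and a class in $H^3_{CE}(\gg,W)$ \cite{BC}. On the global side, a smooth $3$-cocycle is the datum of a smooth associator \cite{BL}. No Lie group integrating $\gg$ carries such a cocycle for the string Lie $2$-algebra, because compact groups have no smooth real cohomology in positive degrees. Taking $A=\gg$ and $n=3$ in Theorem~\ref{vE} removes this obstruction.

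\begin{corollary}
For every finite-dimensional Lie algebra $\gg$, there is a Lie groupoid $\G\rightrightarrows\R^\N$ integrating $\gg\times T\R^\N$ with the following property. The class of every finite-dimensional semistrict Lie $2$-algebra over $\gg$ is the derivative of the class of a globally smooth $3$-cocycle on $\G$, which is unique up to coboundaries. \qed
\end{corollary}

\end{document}
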